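# Graphs of minimum degree three whose girth is four thirds of their diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial and Simkin asked whether girth(G) − diam(G) is bounded over finite graphs with all degrees at least 3. They also noted that the limit superior of girth(G)/diam(G) was known only to lie between 1 and 2. We show that the difference is unbounded and that the limit superior is at least 4/3. For every prime power q and every k ≥ 2, we construct an explicit graph of minimum degree q+1, girth 4k and diameter at most 3k. The ratio 4/3 can be approached by bounded-degree expanders of logarithmic girth, and a ratio above 1 already occurs with all degrees between 3 and 6.

## 1. Introduction

### The problem and what was known

A finite connected graph containing a cycle satisfies $\operatorname{girth}(G)\le 2\operatorname{diam}(G)+1$. Cycles and subdivided graphs show that the girth can far exceed the diameter when vertices of degree 2 are allowed. For graphs of minimum degree at least 3, put
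$$R=\limsup_{\operatorname{girth}(G)\to\infty}\ \frac{\operatorname{girth}(G)}{\operatorname{diam}(G)} .$$
In the closing section of [LS], Linial and Simkin point out that nothing better than $1\le R\le 2$ is known. They also ask the following.

**Question.** Is $\sup\,(\operatorname{girth}(G)-\operatorname{diam}(G))$ finite, where $G$ ranges over finite connected graphs with all degrees at least 3?

To my knowledge, the best previous results are these.

* The bound $R\ge1$ comes from Erdős and Sachs [ES]: a smallest regular graph of given degree and girth at least $g$ has diameter at most $g$.
* The incidence graphs of finite thick generalized octagons have girth 16 and diameter 8, a difference of 8. By the Feit–Higman theorem [FH], no finite thick generalized polygon has larger diameter.
* The bipartite Lubotzky–Phillips–Sarnak graphs [LPS] of degree $d$ and order $n$ have girth $(\frac43+o(1))\log_{d-1}n$ and diameter at most $(2+o(1))\log_{d-1}n$. Sardari [Sa] and Sardari–Zargar [SZ] proved that infinite families of LPS and Morgenstern graphs have diameter at least $\frac43\log_{d-1}n-O(1)$.
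* Arzhantseva and Biswas [AB] constructed Cayley expanders of $SL_n(\mathbb F_p)$, in every dimension, with logarithmic girth and bounded diameter-by-girth ratio.

Two advances in 2026 compare one of the two parameters with the order. There are now regular graphs of girth at least $\frac85\log_{d-1}n-O(1)$, credited to Double Agent in [KR, Lemma 5]. There are also graphs that asymptotically attain the Moore bound for each fixed diameter [CK]. Neither statement improves the bound on $R$.

### Results

Let $q$ be a prime power, let $k\ge2$, and write $\mathbb F_{q^k}=\mathbb F_q(\theta)$. Define subgroups $G_0,\dots,G_k$ of $SL_2(\mathbb F_{q^k})$ as follows. Let $G_0=SL_2(\mathbb F_q)$, and let $G_k$ be the full upper triangular subgroup. For $1\le j\le k-1$, let
$$G_j=\left\{\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix}: a\in\mathbb F_q^\times,\ b\in \mathbb F_q+\mathbb F_q\theta+\dots+\mathbb F_q\theta^j\right\}.$$
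The graph $X_{q,k}$ has as vertices the left cosets $gG_j$ for $0\le j\le k$. A coset of $G_j$ is joined to a coset of $G_{j+1}$ when they intersect.

**Theorem 1.** The graph $X_{q,k}$ is bipartite and has at most $q^{3k}$ vertices. The $q^k+1$ cosets of $G_k$ have degree $(q^k-1)/(q-1)$, and all other vertices have degree $q+1$. Moreover,
$$\operatorname{girth}(X_{q,k})=4k,\qquad \operatorname{diam}(X_{q,k})\le 3k .$$

**Corollary.** The supremum in the Question is infinite, and $R\ge 4/3$. Both statements remain true with any prescribed lower bound on the minimum degree.

Unbounded degrees are not needed.

**Theorem 2.** Fix a prime power $q$ and an integer $\Delta\ge q^2+q$. For every $k\ge2$ there is an explicit graph $Z_k$ with at most $q^{3k}$ vertices and all degrees in $[q+1,\Delta]$ such that
$$\operatorname{girth}(Z_k)\ge4k,\qquad \operatorname{diam}(Z_k)\le\bigl(3+2\log_{\Delta-1}q\bigr)k .$$
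The graphs $Z_k$ form an expander family.

For $q=2$ and $\Delta=6$, the diameter is less than $3.87k$. As $\Delta\to\infty$, the guaranteed ratio of girth to diameter tends to $4/3$.

### Method

We start from the girth argument of [AB], which goes back to Margulis [Ma]. A cycle in a congruence quotient lifts to a nontrivial matrix congruent to the identity. That matrix must have large entries, so the cycle is long.

We run this argument over $\mathbb F_q[t]$, where size means degree and no constants are lost, and we use it twice.

1. Applied to traces, it gives girth at least $4k$. This use of the trace modulo the square of the modulus is familiar from [LPS].
2. Applied to determinants of pairs of vectors, it produces large classes of mutually distant vertices. Each class can be joined to one new vertex, a *hub*, without creating a short cycle.

A pigeonhole argument of Dirichlet–Thue type shows that the second bound is sharp: every hub lies within $2k$ of every vertex. Since every vertex lies within $k$ of some hub, the diameter is at most $3k$.

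The underlying congruence quotient is classical [Se, Mo]. The new step is adding the hubs. Apart from the expansion statement, the proofs use only two standard facts about the Bruhat–Tits tree, stated below.

## 2. The tree and its height functions

Let
$$F=\mathbb F_q,\qquad A=F[t],\qquad K=F((1/t)),\qquad O=F[[1/t]].$$
The degree extends to $K$, with $\deg 0=-\infty$, and $O=\{x:\deg x\le0\}$. Let $e_1,e_2$ be the standard basis of $K^2$.

The vertices of the Bruhat–Tits tree $T$ are the classes $[\Lambda]$ of rank-two $O$-lattices in $K^2$, up to scaling by $K^\times$. The neighbours of $[\Lambda]$ are the classes $[\Lambda']$ with $t^{-1}\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. They correspond to the lines of $\Lambda/t^{-1}\Lambda\cong F^2$. For $j\ge 0$, put
$$v_j=[\,t^jOe_1\oplus Oe_2\,].$$
We use the following facts [Se, Ch. II, §§1.1 and 1.6].

* $T$ is a $(q+1)$-regular tree, on which $GL_2(K)$ acts by automorphisms.
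* Every vertex has the form $\sigma v_j$ with $\sigma\in GL_2(A)$ and $j\ge0$.

Constant diagonal matrices fix $v_j$, so we may take $\sigma\in SL_2(A)$.

Let $v=[Ob_1\oplus Ob_2]$ be a vertex, and let $u=x_1b_1+x_2b_2$ be a nonzero vector. Define the *height*
$$h_u(v)=-\deg\det(b_1,b_2)-2\max(\deg x_1,\deg x_2).$$
This is the usual Busemann function. It is unchanged by a change of basis in $GL_2(O)$ and by scaling the lattice, so it is well defined. In particular,
$$h_{(a,b)}(v_j)=\min\,(\,j-2\deg a,\ -j-2\deg b\,).\tag{1}$$

**Lemma 3.** Let $u,w\in K^2$ be nonzero, and let $v,v'$ be vertices.

(a) For $\sigma\in SL_2(K)$ and $c\in K^\times$, we have $h_{\sigma u}(\sigma v)=h_u(v)$ and $h_{cu}(v)=h_u(v)-2\deg c$.

(b) Exactly one neighbour of $v$ has $u$-height $h_u(v)+1$. The other $q$ have $u$-height $h_u(v)-1$. Hence, once $h_u$ decreases along a non-backtracking walk, it keeps decreasing.

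(c) If $u,w$ are linearly independent, then
$$d(v,v')\ \ge\ h_u(v)+h_w(v')+2\deg\det(u,w).$$

*Proof.* Part (a) is immediate from the definition.

For (b), write $v=[\Lambda]$ and scale $u$ so that $u\in\Lambda\setminus t^{-1}\Lambda$. The maximum in the definition of $h_u(v)$ is then 0. Passing to a neighbour $\Lambda'\subset\Lambda$ lowers $\deg\det$ by 1. Exactly one such $\Lambda'$ contains $u$, and for it the maximum stays 0. For the others, $t^{-1}u\in\Lambda'$ but $u\notin\Lambda'$, so the maximum becomes 1.

For (c), write $u=x_1b_1+x_2b_2$ and $w=y_1b_1+y_2b_2$ in a basis for $v$. Then
$$\det(u,w)=(x_1y_2-x_2y_1)\det(b_1,b_2).$$
Taking degrees gives $h_u(v)+h_w(v)+2\deg\det(u,w)\le0$. By (b), we also have $h_w(v')\le h_w(v)+d(v,v')$. ∎

Call $u\in A^2$ *primitive* if its coordinates are coprime. Two primitive vectors $u,w$ either differ by a factor in $F^\times$, in which case $h_u=h_w$, or satisfy $\deg\det(u,w)\ge0$. Define the *level* of a vertex by
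$$\ell(v)=\max\{h_u(v):u\text{ primitive}\}.$$

**Lemma 4.**

(a) The level is $SL_2(A)$-invariant, and $\ell(v_j)=j$. Hence $SL_2(A)$ acts transitively on each level.

(b) If $\ell(v)=j\ge1$, the primitive vector attaining the maximum is unique up to $F^\times$. We call it the *cusp* of $v$. The vertex $v$ has one neighbour of level $j+1$ and $q$ neighbours of level $j-1$.

(c) All neighbours of a vertex of level 0 have level 1.

*Proof.* Invariance follows from Lemma 3(a), so it suffices to consider $v=v_j$. By (1), we have $h_{e_1}(v_j)=j$. A primitive vector $(a,b)\notin F^\times e_1$ has $b\ne0$, so its height at $v_j$ is at most $-j$. This proves (a) and the uniqueness in (b).

Now let $j\ge1$, and let $v'$ be a neighbour of $v_j$. Then $h_{e_1}(v')=j\pm1\ge0$. Primitive vectors outside $F^\times e_1$ have height at most $1-j\le0$ at $v'$. Thus $\ell(v')=h_{e_1}(v')$, and Lemma 3(b) completes (b).

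Finally, $SL_2(F)$ fixes $v_0$ and permutes its neighbours transitively. One of these neighbours is $v_1$, which gives (c). ∎

Let $S_j$ be the stabilizer of $v_j$ in $SL_2(A)$. A matrix of determinant 1 that fixes a lattice class fixes the lattice itself. So $S_j$ consists of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(A)$ with
$$\deg a,\ \deg d\le0,\qquad \deg b\le j,\qquad \deg c\le-j.\tag{2}$$
Thus $S_0=SL_2(F)$. For $j\ge1$, the group $S_j$ is upper triangular of order $(q-1)q^{j+1}$.

## 3. The congruence quotient

Let $f\in A$ be the minimal polynomial of $\theta$, so that $\deg f=k$. Put
$$E=A/(f)=\mathbb F_{q^k},\qquad Q=q^k,\qquad \Gamma=\ker\bigl(SL_2(A)\to SL_2(E)\bigr).$$
The reduction map is onto, because elementary matrices generate $SL_2(E)$.

**Lemma 5.** Let $\gamma\in\Gamma$ with $\gamma\neq 1$.

(a) The element $\gamma$ fixes no vertex of level less than $k$.

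(b) Either $\gamma$ fixes some vertex of $T$, or $d(v,\gamma v)\ge4k$ for every vertex $v$.

*Proof.* (a) For $j<k$, all entries of a matrix in $S_j$ have degree less than $k$. Hence $S_j\cap\Gamma=1$. Since $\Gamma$ is normal, the claim follows from Lemma 4(a).

(b) Write $\gamma=1+fM$, where $M$ has entries in $A$. Then
$$2-\operatorname{tr}\gamma=\det(\gamma-1)=f^2\det M .$$

If $\det M=0$, then $\gamma$ fixes a primitive vector. So $\gamma$ is conjugate in $SL_2(A)$ to an upper unitriangular matrix. By (2), such a matrix fixes $v_j$ for all large $j$.

Otherwise $\deg\operatorname{tr}\gamma\ge2k$. Let $v=[Ob_1\oplus Ob_2]$. In the basis $b_1,b_2$, some diagonal entry of $\gamma$, say the $i$-th, has degree at least $2k$. Therefore
$$h_{\gamma b_i}(v)\le h_{b_i}(v)-4k=h_{\gamma b_i}(\gamma v)-4k.$$
Heights change by 1 along each edge, so $d(v,\gamma v)\ge4k$. ∎

Let $T_{<k}$ be the subgraph of $T$ induced on the vertices of level less than $k$, and put
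$$Y=\Gamma\backslash T_{<k}.$$
The group $\Gamma$ acts freely on the vertices of $T_{<k}$. It reverses no edge, because it preserves levels. So $T_{<k}\to Y$ is a covering map, and non-backtracking walks in $Y$ lift to geodesics of $T$ contained in $T_{<k}$. Lemma 6 will show that $Y$ has no parallel edges.

Call the vertices of $Y$ of level $k-1$ *ports*. By Lemma 4, ports have degree $q$ in $Y$, and all other vertices have degree $q+1$.

The *colour* of a port is the line in $E^2$ spanned by the reduction of the cusp of any lift. It is well defined, because $\Gamma$ acts trivially on $E^2$. There are $Q+1$ colours.

**Definition.** The graph $X$ is obtained from $Y$ by adding one new vertex, a *hub*, for each colour, and joining it to all ports of that colour. Hubs are assigned level $k$.

Adjacent vertices have consecutive levels, so $X$ is bipartite.

**Identification with $X_{q,k}$.** The group $SL_2(E)=SL_2(A)/\Gamma$ acts on $X$, transitively on each level. For $j<k$, the image of $v_j$ has as stabilizer the reduction of $S_j$. This reduction is $G_j$, and it is isomorphic to $S_j$. The hub of colour $Ee_1$ has stabilizer $G_k$.

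These $k+1$ vertices form a path. For each $j<k$, the group $G_j$ is transitive on the higher neighbours of the $j$-th vertex; for $j\ge1$ there is only one. So every edge is a translate of an edge of this path. In other words, the edges are the pairs $\{gG_j,gG_{j+1}\}$, and $X=X_{q,k}$.

**Counting.** Level $j<k$ contains $Q(Q^2-1)/|S_j|$ vertices. In particular, there are $(Q^2-1)/(q-1)$ ports. The colours are permuted transitively, so each hub has degree
$$m=\frac{Q-1}{q-1}\ge q+1 .$$
Summing over the levels gives
$$|V(Y)|\le Q^3\left(\frac1{q(q^2-1)}+\frac1{q(q-1)^2}\right)\le\frac23\,Q^3.\tag{3}$$
Since $Q\ge4$, it follows that $|V(X)|\le Q^3$.

For example, when $q=k=2$, the three levels have 10, 15 and 5 vertices. The graph is then cubic of girth 8 on 30 vertices, so it is the Tutte–Coxeter graph.

## 4. Girth and diameter

**Lemma 6.** Every cycle in $Y$ has length at least $4k$.

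*Proof.* Take a cycle of length $n$, counting a pair of parallel edges as a cycle of length 2. Traverse it repeatedly, and lift this walk to a geodesic ray $x_0,x_1,\dots$ in $T$. There is $\gamma\in\Gamma$ with $x_n=\gamma x_0$. By uniqueness of lifts, $x_{i+n}=\gamma x_i$ for all $i$.

Thus $d(x_0,\gamma^rx_0)=rn$ is unbounded, so $\gamma$ fixes no vertex. Lemma 5(b) gives $n\ge4k$. ∎

**Lemma 7.** A path in $Y$ between two distinct ports has length at least $2k-2$. If the ports have the same colour, it has length at least $4k-2$.

*Proof.* Lift the path to a geodesic from $v$ to $v'$ inside $T_{<k}$. Let $u$ and $w$ be the cusps of $v$ and $v'$, so that
$$h_u(v)=h_w(v')=k-1 .$$
We have $h_u\le k-1$ throughout $T_{<k}$, so the first step lowers $h_u$. By Lemma 3(b), every later step lowers it too. Hence $h_u(v')<k-1=h_w(v')$, and so $u$ and $w$ are linearly independent.

Lemma 3(c) now gives
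$$d(v,v')\ge 2k-2+2\deg\det(u,w).$$
Here $\det(u,w)$ is a nonzero polynomial. If the colours agree, it is divisible by $f$, and its degree is at least $k$. ∎

**Lemma 8.** For every vertex $y$ of $Y$ and every colour $L$, there is a walk in $Y$ of length at most $2k-1$ from $y$ to a port of colour $L$.

*Proof.* Using the action of $SL_2(E)$, we may assume that $y$ is the image of $v_j$, where $0\le j\le k-1$. Consider the $F$-vector space
$$W=\Bigl\{(a,b)\in A^2:\ \deg a\le\tfrac{k+j}2,\ \ \deg b\le\tfrac{k-j}2\Bigr\}.$$
Its dimension is
$$\Bigl\lfloor\tfrac{k+j}2\Bigr\rfloor+\Bigl\lfloor\tfrac{k-j}2\Bigr\rfloor+2\ \ge\ k+1 .$$
The space $E^2/L$ has dimension $k$ over $F$. So some nonzero $(a,b)\in W$ reduces into $L$.

Both coordinates have degree less than $k$, so $\gcd(a,b)$ is invertible modulo $f$. Dividing by it gives a primitive vector $u\in W$ whose reduction spans $L$. By (1),
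$$-k\le h_u(v_j)\le k-1 .$$

Start at $x_0=v_j$, and repeatedly move to the unique neighbour of larger $u$-height. Stop at the vertex $x_s$ with $h_u(x_s)=k-1$. Then $s\le2k-1$.

We check that this walk stays in $T_{<k}$. For $1\le i\le s$, we have $|h_u(x_i)|\le k-1$. If $w$ is primitive and independent of $u$, then Lemma 3(c) with $v=v'=x_i$ gives
$$h_w(x_i)\le-h_u(x_i)\le k-1 .$$
Hence $\ell(x_i)\le k-1$.

Finally, $x_s$ has level $k-1$ and cusp $u$. Its image in $Y$ is therefore a port of colour $L$. ∎

**Proof of Theorem 1.** The order, the degrees and bipartiteness were established in Section 3.

*The girth is at least $4k$.* Consider a cycle in $X$.

* If it contains no hub, Lemma 6 applies.
* If it contains exactly one hub, deleting that hub leaves a path in $Y$ between distinct ports of the same colour. By Lemma 7, the cycle has length at least $(4k-2)+2$.
* If it contains at least two hubs, they cut it into at least two arcs. Each arc consists of two hub edges and a path in $Y$ between ports of different colours. By Lemma 7, each arc has length at least $2k$.

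*The diameter is at most $3k$.* By Lemma 8, every hub is within $2k$ of every vertex of $Y$. So two hubs are within $2k+1$ of each other, and hence within $2k$, since their distance is even. Thus every hub is within $2k$ of every vertex of $X$.

From any vertex we can reach a hub in at most $k$ steps, by increasing the level at each step. Therefore $\operatorname{diam}(X)\le k+2k$.

*The girth is exactly $4k$.* Fix a hub, and take a vertex farthest from it. Since $X$ is bipartite, all neighbours of this vertex are closer to the hub. So there are two distinct shortest paths from this vertex to the hub. Their union contains a cycle of length at most $4k$. ∎

## 5. Bounded degree

Fix $\Delta\ge q^2+q$ and put $b=\Delta-1$. Then $b\ge2q$.

**Lemma 9.** For every integer $n\ge q+1$ there is a rooted tree with exactly $n$ leaves and the following properties. All leaves are at the same distance from the root, and this distance is at most $\lceil\log_b n\rceil$. All other vertices have degree in $[q+1,\Delta]$.

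*Proof.* We use induction on $n$. If $n\le\Delta$, take a star.

Otherwise, put $n'=\max(q+1,\lceil n/b\rceil)$. Then
$$qn'\le n\le bn' .$$
The first inequality holds because $n>q(q+1)$ and $\lceil n/b\rceil\le2n/b\le n/q$.

Take the tree for $n'$, and give each of its leaves between $q$ and $b$ children, with $n$ children in total. Let $r=\lceil\log_bn\rceil$, so that $r\ge2$. Then $n'\le b^{r-1}$, so the new tree has height at most $r$. ∎

Let $\tau$ be the height of this tree for $n=m$. Since $m=1+q+\dots+q^{k-1}$ is at most $(q+1)^{k-1}\le b^{k-1}$, and $m<q^k$, we have
$$\tau\le k-1,\qquad \tau<k\log_bq+1.\tag{4}$$

Define $Z=Z_k$ as follows. For each colour $L$, attach to $Y$ a copy $B_L$ of this tree, identifying its leaves with the $m$ ports of colour $L$.

All degrees of $Z$ lie in $[q+1,\Delta]$. Each tree has fewer than $m$ non-leaf vertices, so fewer than $Q^2$ vertices are added in total. By (3), $|V(Z)|\le Q^3$.

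**Girth.** The non-leaf vertices of each $B_L$ form a subtree. Contracting these subtrees turns $Z$ into $X$. A cycle of $Z$ becomes a nonempty closed walk in $X$ with no repeated edge, and such a walk contains a cycle. Hence $\operatorname{girth}(Z)\ge4k$.

**Diameter.** Every vertex $x$ of $Z$ is within $k-1$ of some tree $B_L$, and $B_L$ has diameter at most $2\tau$. By Lemma 8, every $y\in V(Y)$ is within $2k-1$ of $B_L$. So
$$d(x,y)\le3k-2+2\tau$$
whenever at least one of $x,y$ lies in $Y$.

If neither lies in $Y$, then $x$ belongs to some $B_L$, and $y$ is within $\tau$ of a port. By Lemma 8 and (4),
$$d(x,y)\le2\tau+(2k-1)+\tau\le3k-2+2\tau .$$
The second inequality in (4) now gives $\operatorname{diam}(Z)\le(3+2\log_bq)k$.

## 6. Expansion

It remains to prove the last sentence of Theorem 2. We use the following consequence of Drinfeld's proof of the Ramanujan conjecture for $GL_2$ over function fields. It is due to Morgenstern [Mo]; see also [Pa, Theorem 4.1].

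> Give each vertex $\Gamma v$ of $\Gamma\backslash T$ the mass $1/|\Gamma_v|$, where $\Gamma_v$ is the stabilizer of $v$. The total mass $\mu$ is finite. Let $\mathcal A$ be the adjacency operator of $T$, acting on the $\Gamma$-invariant functions that are square-integrable for this measure. Then $\mathcal A$ has norm at most $2\sqrt q$ on the orthogonal complement of the functions $1$ and $(-1)^{\ell}$.

For a graph $H$, write $\partial_H(S)$ for the number of edges with exactly one end in $S$. Put $\eta=(\sqrt q-1)^2/2$. We may assume that $q^{2-k}\le\eta/2$, since this excludes only finitely many graphs, each of them connected.

**Step 1: $Y$ expands.** Let $S\subseteq V(Y)$ with $|S|\le|V(Y)|/2$, and let $P$ be the set of ports. Every vertex of $Y$ has mass 1, and the function $(-1)^\ell$ has negative eigenvalue. The quoted theorem therefore gives
$$\partial_Y(S)+|P\cap S|=\bigl\langle(q+1-\mathcal A)1_S,1_S\bigr\rangle\ge(q+1-2\sqrt q)\,|S|\Bigl(1-\frac{|S|}\mu\Bigr)\ge\eta|S| .$$

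For a port $p$, let $D_p$ be the set of vertices of positive level from which increasing the level leads to $p$, including $p$ itself. By Lemma 4(b), the sets $D_p$ are disjoint and connected, and each has at least $q^{k-2}$ vertices.

If $p\in S$, then either $D_p\subseteq S$, or some edge inside $D_p$ leaves $S$. Hence
$$|P\cap S|\le q^{2-k}|S|+\partial_Y(S).$$
Combining the two inequalities gives $\partial_Y(S)\ge\eta|S|/4$.

**Step 2: $Z$ expands.** Let $U\subseteq V(Z)$. Replacing $U$ by its complement if necessary, we may assume that $S=U\cap V(Y)$ has at most $|V(Y)|/2$ elements. Put $I=U\setminus S$.

The set $I$ induces a forest, and its vertices have degree at least 3 in $Z$. So at least $|I|$ edges leave $I$. At most $|S|$ of them end in $S$, because each port meets exactly one edge of the attached trees. Thus
$$\partial_Z(U)\ge|I|-|S|.$$
By Step 1, we also have $\partial_Z(U)\ge\eta|S|/4$. Therefore
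$$|U|=(|I|-|S|)+2|S|\le(1+8/\eta)\,\partial_Z(U).$$

So the edge expansion of $Z_k$ is at least $\eta/(\eta+8)$, independently of $k$. This completes the proof of Theorem 2. ∎

## 7. What remains open

The Question is answered: girth minus diameter is unbounded, even for expanders with all degrees between 3 and 6. The exact value of $R$ is not determined here; it lies in $[4/3,\,2]$. The construction uses vertices of degree larger than $q+1$, so it does not decide whether girth minus diameter is bounded for regular graphs.

## References

[AB] G. Arzhantseva and A. Biswas, *Logarithmic girth expander graphs of $SL_n(\mathbb F_p)$*, J. Algebraic Combin. 56 (2022); arXiv, March 2018.

[CK] W. Cames van Batenburg and S. Korsky, *Asymptotically attaining the Moore bound*, arXiv:2608.03965.

[ES] P. Erdős and H. Sachs, *Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl*, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963).

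[FH] W. Feit and G. Higman, *The nonexistence of certain generalized polygons*, J. Algebra 1 (1964).

[KR] A. Kadria and L. Roditty, *A tight space lower bound for pivot-based distance oracles*, arXiv:2610.29624.

[LS] N. Linial and M. Simkin, *A randomized construction of high girth regular graphs*, Random Structures Algorithms 58 (2021); arXiv:1911.09640.

[LPS] A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).

[Ma] G. A. Margulis, *Explicit constructions of graphs without short cycles and low density codes*, Combinatorica 2 (1982).

[Mo] M. Morgenstern, *Ramanujan diagrams*, SIAM J. Discrete Math. 7 (1994).

[Pa] M. Papikian, *Graph Laplacians, component groups and Drinfeld modular curves*, arXiv:1505.06860.

[Sa] N. T. Sardari, *Diameter of Ramanujan graphs and random Cayley graphs*, arXiv:1511.09340.

[SZ] N. T. Sardari and M. Zargar, *Ramanujan graphs and exponential sums over function fields*, arXiv:1909.07365.

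[Se] J.-P. Serre, *Trees*, Springer, 1980.
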